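\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\Br}{{\rm Br}}
\newcommand{\loc}{Br_{\rm loc}}
\newcommand{\Ker}{{\rm Ker}\,}
\newcommand{\Spin}{{\rm Spin}}
\newcommand{\Sha}{{\rm III}}
\newcommand{\HH}{{\rm H}}
\newcommand{\A}{{\rm A}}
\newcommand{\D}{{\rm D}}
\newcommand{\E}{{\rm E}}
\newcommand{\tG}{\tilde G}
\newcommand{\st}[1]{\par\medskip\noindent{\bf #1}}
\newcommand{\step}[1]{\par\smallskip\noindent{\it #1}}
\newcommand{\Proof}{\par\medskip\noindent{\it Proof.~}}
\newcommand{\halm}{~\rule{1ex}{1ex}\par}

\begin{document}
\title{A short computation of R-equivalence\\ in algebraic groups over number fields}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of Th\u{a}ng's theorem, which expresses the R-equivalence and Brauer equivalence classes of a connected linear algebraic group over a number field through those of a torus. The norm principle and the Kato--Saito theorem are replaced by one explicit curve, $x\mapsto 1+(a-1)x^N$. The theorems on normal subgroups of groups of rational points are replaced by two direct applications of the Hasse principle. We also determine the sense in which the assertion on Brauer equivalence has to be read.
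\end{abstract}

\noindent{\bf Introduction.}
Let $G$ be a connected linear algebraic group over a field $k$ of characteristic 0. Two points of $G(k)$ are {\it R-equivalent} if they are linked by a chain of {\it paths}, that is, of rational $k$-maps from the affine line to $G$ defined at the end points 0 and 1. They are {\it Brauer equivalent} if every element of $\Br_{nr}G$, the Brauer group of a smooth compactification of $G$, has the same value at both. The first relation implies the second. For tori both were computed by Colliot-Th\'el\`ene and Sansuc [CTS].

Over a number field, the main theorem of Th\u{a}ng [T, Theorem 4.12] reduces the general case to that of tori. One may assume that $G$ is an extension of a torus $T$ by a simply connected semisimple group $\tG$, and then the theorem has two substantial points.

The first is the exactness of
$$\tG(k)/R\to G(k)/R\to T(k)/R\to 1. \leqno(1)$$
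The proofs known to us go back to Gille [G1]. They combine the norm principle of Gille and Merkurjev [Me] with a computation of norm groups, which over number fields uses a Hasse principle of Kato and Saito [KS]. The account by flasque resolutions [CT, Th\'eor\`eme 9.3] quotes Gille's appendix to [BK] at this point. The recent account [G2, 4.3], for fields of cohomological dimension $\le2$, again uses the norm principle and norm groups. Our proof uses no norms. We join 1 to a point $a$ of an induced torus by a line segment and substitute $x^N$ for the parameter. The bad points of the new path have residue fields so ramified that $\tG$ is quasi-split over them, and therefore the path lifts to $G$.

The second point is that $\tG(k)/R=1$, apart from anisotropic factors of type $^{3,6}\D_4$ or $\E_6$. In [T] this rests on the case by case simplicity theorems of [PR, Chapter 9] and on the known results for type A; see also [ChT]. We quote only the results for type A, and prove the rest.

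One clarification of the statement is necessary. Call two points of $G(k)$ {\it locally Brauer equivalent} if they are Brauer equivalent over every completion $k_v$. In [T] this relation is identified with Brauer equivalence over $k$ (Proposition 1.4 there). The two can differ, and the rows of the diagram in [T, Theorem 4.12] are in general exact only for the local one. We prove the whole theorem with this reading. For the global relation we prove all the other assertions, and we show exactly when the rows fail to be exact (Remark 5.1).

The sections are the following.

\medskip\noindent
1. Known results used in the proof.\\
2. Lifting paths from the torus quotient.\\
3. Simply connected groups.\\
4. The main theorem.\\
5. Remarks.

\medskip\noindent{\it Notation.}
$RG(k)$ is the normal subgroup of elements R-equivalent to 1. The quotients of $G(k)$ by the three relations above are $G(k)/R$, $G(k)/Br$ and $G(k)/\loc$. For a number field $k$ we put $k_\infty=k\otimes_{\bf Q}{\bf R}$. We write $\A(G)$ for the quotient of $\prod_vG(k_v)$ by the closure of $G(k)$, and $\Sha(S)$ for the kernel of $\HH^1(k,S)\to\prod_v\HH^1(k_v,S)$. The character module of a torus $S$ is $\hat S$. A torus is {\it induced} if it equals ${\rm R}_{E/k}{\bf G}_m$ for an \'etale $k$-algebra $E$. Simply connected groups are understood to be semisimple.

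\section{Known results used in the proof}

Let $T$ be a $k$-torus. Its {\it N\'eron--Severi torus} $S$ is the torus whose character module is the geometric Picard group of a smooth compactification of $T$.

\st{1.1. Theorem.} ([CTS, Th\'eor\`eme 2, Prop. 17, \S8], [V], Tate--Nakayama duality)
{\it There is an exact sequence $1\to S\to P\stackrel{\nu}{\to}T\to1$ with $P$ induced, and the following hold.

$1)$ For every field $F\supset k$ we have $RT(F)=\nu(P(F))$, so the boundary map is an isomorphism $\delta:T(F)/R\simeq\HH^1(F,S)$. A point $t\in T(F)$ is Brauer equivalent to $1$ if and only if $\delta(t)\cup y=0$ for all $y\in\HH^1(F,\hat S)$.

$2)$ If $k$ is a number field, the cup product is a perfect duality between the finite groups $\HH^1(k_v,S)$ and $\HH^1(k_v,\hat S)$, which vanish for almost all $v$. The images of $\HH^1(k,S)$ and $\HH^1(k,\hat S)$ in the products over all $v$ are exact annihilators of each other.

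$3)$ $T$ is rational if $\dim T\le2$ or $k={\bf R}$.}

\st{1.2. Theorem.} (Kneser, Harder, Chernousov; [PR, Chapters 6, 7])
{\it Let $G$ be simply connected over $k$.

$1)$ If $k$ is a number field, then $G$ has weak approximation, and a $G$-torsor with a $k_\infty$-point has a $k$-point.

$2)$ If $k$ is a $p$-adic field or a totally imaginary number field, then $\HH^1(k,G)=1$ and the anisotropic almost simple factors of $G$ have type $\A$.}

\st{1.3. Theorem.} (Raghunathan--Ramanathan [RR])
{\it If $G$ is connected reductive over a field $k$ of characteristic $0$, every $G$-torsor over the affine line ${\bf A}^1_k$ comes from a torsor over $k$.}

\st{1.4. Theorem.}
{\it If $G$ is simply connected of type $\A$, and either $k$ is a number field or $k$ is $p$-adic and $G$ is anisotropic, then $G(k)/R=1$.}

\medskip\noindent
For inner forms this follows from the vanishing of ${\rm SK}_1$ (Nakayama--Matsushima, Wang; see [PR], [V]). For outer forms, which are needed only over number fields, it follows from [CM] and the vanishing of the reduced unitary Whitehead group [PY].

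\st{1.5. Lemma.}
{\it Let $G$ be a connected linear $k$-group.

$1)$ If $G$ has absolute rank $\le2$, or $k={\bf R}$ or ${\bf C}$, then $G(k)/R=1$.

$2)$ If $k$ is a number field, then $RG(k)$ is dense in $G(k_\infty)$.}

\Proof
An element of $G(k)$ is the product of a unipotent element, which lies in $RG(k)$, and of a $k$-point of a maximal $k$-torus $M$. So 1) follows from Theorem 1.1, 3). In 2), Theorem 1.1 and weak approximation for induced tori show that $RM(k)$ is dense in $RM(k_\infty)=M(k_\infty)$. Hence the closure of $RG(k)$ contains $G(k)$, which is dense in $G(k_\infty)$ by real approximation [PR, Theorem 7.7].\halm

\section{Lifting paths from the torus quotient}

In this section $k$ is a number field or a $p$-adic field; the latter is regarded as having a single place. We fix an exact sequence of $k$-groups
$$1\to\tG\to G\stackrel{\mu}{\to}T\to1 \leqno(2)$$
with $\tG$ simply connected and $T$ a torus. The first lemma is standard.

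\st{2.1. Lemma.}
{\it There are a finite set $\Sigma$ of finite places of $k$ and an integer $n\ge1$ such that $\tG$ is quasi-split over every finite extension $L/k$ which has no real place and whose local degrees above $\Sigma$ are all divisible by $n$.}

\Proof
Let $G_0$ be the quasi-split inner form of $\tG$, let $Z$ be its center, and let $M_0$ be a maximal torus of a Borel $k$-subgroup of $G_0$, of dimension $\ell$. The tori $M_0={\rm R}_{E_0/k}{\bf G}_m$ and $M_0/Z$ are induced. The group $\tG$ is the twist of $G_0$ by some $\eta\in\HH^1(k,G_0/Z)$. Let $\beta$ be the image of $\eta$ under
$$\HH^1(k,G_0/Z)\to\HH^2(k,Z)\to\HH^2(k,M_0)=\Br\,E_0 .$$
Take for $\Sigma$ the finite places above which $\beta$ has a nonzero invariant, and for $n$ the order of $\beta$ times $\ell!$. As $[E_0:k]=\ell$, all local invariants of $\beta_L$ vanish, so $\beta_L=0$. The second arrow is injective over $L$, because $\HH^1(L,M_0/Z)=0$. Hence $\eta_L$ comes from $\HH^1(L,G_0)$, which is trivial by Theorem 1.2.\halm

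\medskip
Let $\nu:P={\rm R}_{E/k}{\bf G}_m\to T$ be as in Theorem 1.1. Over a number field, call $a\in P(k)=E^*$ {\it positive} if ${\rm Re}\,\tau(a)>0$ for all homomorphisms $\tau:E\to{\bf C}$. Over a $p$-adic field every $a$ is called positive, and conditions involving $\tau$ are to be omitted.

\st{2.2. Proposition.}
{\it If $a$ is positive, then $\nu(a)\in\mu(RG(k))$.}

\Proof
Let $\Sigma$ and $n$ be as in Lemma 2.1. Below, $\sigma$ runs over the $k$-homomorphisms $E\to\bar k$, and $v$ over the valuations of $\bar k$ above $\Sigma$, normalized by $v(k^*)={\bf Z}$. We may assume that
$${\rm Re}\,\tau(a)>1\quad\hbox{and}\quad v(\sigma a)<0\qquad\hbox{for all }\tau,\ \sigma,\ v. \leqno(3)$$
Indeed, let $m>1$ be an integer divisible by the residue characteristics of $\Sigma$, and let $c=m^j+m^{-j}$. For large $j$ both $c$ and $ca$ satisfy (3), and $\mu(RG(k))$ is a group.

The $v(\sigma a)$ form a finite set of nonzero rational numbers. Choose an even $N>0$ such that the denominator of every $v(\sigma a)/N$, in lowest terms, is divisible by $n$. Put
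$$\gamma(x)=1+(a-1)x^N .$$
This is a morphism $U\to P$, where $U\subset{\bf A}^1_k$ is the open set on which $\gamma$ is invertible. We have $\gamma(0)=1$ and $\gamma(1)=a$. Let $Y\to U$ be the pullback of the $\tG$-torsor $\mu:G\to T$ by $\nu\gamma$.

Let $\theta\in\bar k$ be a point outside $U$, and let $L=k(\theta)$. For some $\sigma$ we have
$$\theta^{-N}=1-\sigma a .$$
By (3), and since $N$ is even, $L$ has no real place. Also $v(\theta)=-v(\sigma a)/N$ for all $v$, so the ramification indices of $L/k$ above $\Sigma$ are divisible by $n$. Thus $\tG$ is quasi-split over $L$. A maximal torus of a Borel subgroup of $G_L$ is an extension of $T_L$ by an induced torus. By Hilbert's Theorem 90, $\mu$ is therefore surjective on points over every field containing $L$. In particular $Y$ is trivial over $L((\pi))$, the completion of $k(x)$ at $\theta$.

Gluing in the trivial torsor over $L[[\pi]]$ at each missing point [BLR, 6.2, D.4], we extend $Y$ to ${\bf A}^1_k$. The extension is constant by Theorem 1.3, and its fiber at 0 is $\tG$, so it is trivial. Hence $\nu\gamma$ lifts to a morphism $\phi:U\to G$. The element $\phi(0)^{-1}\phi(1)$ lies in $RG(k)$ and maps to $\nu(a)$.\halm

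\st{2.3. Theorem.}
{\it The sequence $(1)$ is exact.}

\Proof
Let $g\in G(k)$ with $\mu(g)\in RT(k)$, say $\mu(g)=\nu(a)$. Then $(g,a)$ is a $k$-point of the connected group $G_1=G\times_TP$. By Lemma 1.5, we can make $a$ positive by multiplying $(g,a)$ by an element of $RG_1(k)$. This does not change the class of $g$. Proposition 2.2 now gives $g\in\tG(k)RG(k)$, which is exactness in the middle.

Over a $p$-adic field $\mu$ is surjective on $k$-points by Theorem 1.2. Over a number field, Lemma 1.5 shows that every class in $T(k)/R$ contains a point $t$ of the open subgroup $\mu(G(k_\infty))$. The torsor $\mu^{-1}(t)$ then has a $k$-point by Theorem 1.2.\halm

\section{Simply connected groups}

In this section $G$ is simply connected. It is a product of Weil restrictions of absolutely almost simple groups, and R-equivalence is compatible with products and Weil restrictions. So we can treat each such factor separately, over its own field of definition.

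\st{3.1. Lemma.}
{\it Let $k$ be a number field or a $p$-adic field, and let $G_{an}$ be the semisimple anisotropic kernel of $G$. Then $G_{an}(k)/R\to G(k)/R$ is surjective.}

\Proof
Let $Z$ be the centralizer of a maximal split torus. The group $G(k)$ is generated by $Z(k)$ and unipotent elements, so $Z(k)/R\to G(k)/R$ is onto. The group $G_{an}=[Z,Z]$ is simply connected. The torus $Z/G_{an}$ is induced, since its character module has a Galois stable basis of fundamental weights. Apply Theorem 2.3 to $Z$.\halm

\st{3.2. Corollary.}
{\it If $k$ is a local field of characteristic $0$ or a totally imaginary number field, then $G(k)/R=1$.}

\Proof
For ${\bf R}$ and ${\bf C}$ this is Lemma 1.5. Otherwise all factors of $G_{an}$ have type A by Theorem 1.2, and Theorem 1.4 applies.\halm

\st{3.3. Proposition.}
{\it Let $G$ be absolutely almost simple of type ${\rm B}$, ${\rm C}$, $\E_7$, $\E_8$, ${\rm F}_4$ or ${\rm G}_2$ over a number field $k$. Then $G(k)/R=1$.}

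\Proof
The root system has no diagram automorphism, and the center of $G$ has order $\le2$. Choose a totally imaginary quadratic extension $L/k$ which kills the class of $G$ in $\HH^2$ of the center. As in Lemma 2.1, $G$ splits over $L$.

Let $\cal B$ be the variety of Borel subgroups of $G_L$. Let $X\subset{\rm R}_{L/k}\cal B$ be the open $G$-orbit formed by the Borel subgroups opposite to their conjugates. As $\cal B$ is rational, there is a point $x_0\in X(k)$, given by some $B$. Its stabilizer is the maximal $k$-torus $M=B\cap\bar B$, so $X=G/M$. Conjugation exchanges positive and negative roots, hence acts on $\hat M$ by $-1$. Therefore $M=M_1\times\dots\times M_\ell$, where the one-dimensional $k$-tori $M_i$ are the images of the simple coroots. For $J\subset\{1,\dots,\ell\}$, the standard Levi subgroup of type $J$ is defined over $k$ and equals
$$H_J=G_J\rtimes M^J,\qquad M^J=\prod_{i\notin J}M_i ,$$
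with $G_J$ simply connected of rank $|J|$. By Lemma 1.5,
$$H_J(k)\subset RG(k)\quad\hbox{if }|J|\le2. \leqno(4)$$
The same holds for the groups $H_{J,x}\supset G_{J,x}$ attached to any other $x\in X(k)$.

Write $x\sim_Jy$ if $x$ and $y$ have the same image in $G/H_J$. This means that the two Borel subgroups lie in a common parabolic subgroup of type $J$. For $x\in X(k)$ let
$$\xi(x)=(\xi_i(x))\in\HH^1(k,M)=\prod_i\HH^1(k,M_i)$$
be the class of the fiber of $G\to X$ over $x$. The fibers of $\xi$ are the $G(k)$-orbits [Se, I.5.4]. Let $X^+=X(k)\cap G(k_\infty)x_0$, the set where $\xi$ is trivial at all infinite places. We need three facts.

\step{a) If $x\sim_Jy$, then $\xi_i(x)=\xi_i(y)$ for $i\notin J$.}
Indeed, the projection $M\to M_i$ extends to $H_J$.

\step{b) If $x\sim_Jy$, $|J|\le2$ and $\xi(x)=\xi(y)$, then $y\in RG(k)x$.}
Indeed, $y=gx$ with $g\in G(k)$, and $x\sim_Jy$ forces $g\in H_{J,x}(k)$. Apply (4).

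\step{c) For $x\in X^+$ and any $i$ there is $y\in X^+$ with $y\sim_ix$ and $\xi_i(y)=1$.}
Indeed, the fiber of $G/M^{\{i\}}\to G/H_{\{i\}}$ over the image of $x$ is a torsor under $G_{\{i\},x}$ with a $k_\infty$-point. It has a $k$-point by Theorem 1.2. The image $y\in X(k)$ of this point satisfies $y\sim_ix$ and $\xi_i(y)=1$, and it lies in $X^+$ by a).

\smallskip
Write $[x]$ for the $RG(k)$-orbit of $x\in X^+$, and put $e_i[x]=[y]$ with $y$ as in c). By a) and b), this is independent of the choices. The operators $e_i$ commute: $e_ie_j[x]$ and $e_je_i[x]$ have representatives which are $\sim_{\{i,j\}}$-equivalent and have the same $\xi$, so b) applies. Put $e=e_1\cdots e_\ell$. If $x\sim_iy$ in $X^+$, then $e_i[x]=e_i[y]$, hence $e[x]=e[y]$. If $\xi(x)=1$, then $e[x]=[x]$. Consequently, if $g\in G(k)$ and there is a chain
$$x_0\sim_{i_1}x_1\sim_{i_2}\dots\sim_{i_d}x_d=gx_0\qquad\hbox{in }X^+, \leqno(5)$$
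then $[gx_0]=[x_0]$, and so $g\in RG(k)M(k)=RG(k)$.

It remains to find such chains. Let $s_{i_1}\cdots s_{i_d}$ be a reduced expression of the longest element $w_0$ of the Weyl group. By the Bruhat decomposition, each point of the open cell $Bw_0B/B\subset\cal B$ is joined to $B$ by a unique chain of Borel subgroups of type $(i_1,\dots,i_d)$, whose terms are $L$-morphisms of that point. Choose $h_i\in G_{\{i\}}(k)$ outside $M$. Then $h_i\in Bs_iB$, so $g_0=h_{i_1}\cdots h_{i_d}\in Bw_0B$. The chain of $g_0x_0$ consists of the points $h_{i_1}\cdots h_{i_j}x_0$, which lie in the open set $G(k_\infty)x_0$. By continuity, (5) exists for all $g\in G(k)$ close to $g_0$ in $G(k_\infty)$. By Lemma 1.5, every class of $G(k)/R$ contains such a $g$.\halm

\st{3.4. Proposition.}
{\it Let $G$ be absolutely almost simple of type $\D_n$, $n\ge4$, and not trialitarian, over a number field $k$. Then $G(k)/R=1$.}

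\Proof
We have $G=\Spin(V)$, where $V$ is a quadratic space over $D=k$ or a skew-hermitian space over a quaternion division algebra $D$. The stabilizer $G_u=\Spin(u^\perp)$ of an anisotropic vector $u$ has type ${\rm B}_{n-1}$ or $\D_{n-1}$. So $G_u(k)\subset RG(k)$, by Proposition 3.3 or by induction starting from $\D_3=\A_3$.

Fix orthogonal anisotropic vectors $u,u'$. Since $G_{u'}(k)$ is Zariski dense in $G_{u'}$, it contains an element $g_0$ with $g_0u\notin uD$. For $g$ in a Zariski neighborhood of $g_0$, the linear conditions $w\perp u$, $w\perp gu$ have constant rank. After shrinking the neighborhood, they have an anisotropic solution $w=w(g)$, regular in $g$, with $w(g_0)=u'$. By Witt's theorem,
$$Y_g=\{y\in G:\ yu=gu,\ yw=w\}$$
is a torsor under $\Spin(\langle u,w\rangle^\perp)$, a simply connected group of type $\D_{n-1}$ or $\D_{n-2}$. These torsors form a smooth family, and $g_0\in Y_{g_0}$. Hence $Y_g$ has a $k_\infty$-point for all $g\in G(k)$ close to $g_0$ in $G(k_\infty)$. By Theorem 1.2 it has a $k$-point $y$, and
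$$g=y\cdot y^{-1}g\in G_w(k)G_u(k)\subset RG(k).$$
Again every class contains such a $g$.\halm

\st{3.5. Corollary.}
{\it If $k$ is a number field and $G$ has no anisotropic almost simple factor of type $^{3,6}\D_4$ or $\E_6$, then $G(k)/R=1$.}

\Proof
After 1.4, 3.3 and 3.4, only the isotropic groups of types $^{3,6}\D_4$ and $\E_6$ remain. The diagram of $G_{an}$ is then a proper subdiagram. Its components have type A or, inside $\E_6$, type $\D_4$ or $\D_5$. The latter are not trialitarian, because Galois acts on the diagram $\E_6$ through a group of order $\le2$. Apply Lemma 3.1.\halm

\section{The main theorem}

Let $G$ be a connected linear algebraic group over a number field $k$. Let $H$ be a $z$-extension of its reductive part, that is, a central extension by an induced torus such that $\tG=[H,H]$ is simply connected. Put $T=H/\tG$, let $S$ be the N\'eron--Severi torus of $T$, and let $\rho_G:G(k)/R\to\prod_vG(k_v)/R$ be the natural map.

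\st{4.1. Theorem.} (Cf. [T, Theorem 4.12].)
{\it $1)$ The natural maps form a commutative diagram with exact rows and columns
$$\begin{array}{ccccccccc}
&&\tG(k)/R&=&\tG(k)/R\\
&&\downarrow&&\downarrow\\
1&\to&\Ker\rho_G&\to&G(k)/R&\to&G(k)/\loc&\to&1\\
&&\phantom{p}\downarrow p&&\phantom{q}\downarrow q&&\phantom{r}\downarrow r\\
1&\to&\Sha(S)&\to&T(k)/R&\to&T(k)/\loc&\to&1\\
&&\downarrow&&\downarrow\\
&&1&&1
\end{array}$$
in which $r$ is an isomorphism. Likewise $G(k)/Br\simeq T(k)/Br$.

$2)$ If $\tG$ has no anisotropic almost simple factor of type $^{3,6}\D_4$ or $\E_6$, then $\tG(k)/R=1$, the maps $p$ and $q$ are isomorphisms, and the sequence
$$1\to\Sha(S)\to G(k)/R\stackrel{\rho_G}{\to}\prod_vG(k_v)/R\to\A(G)\to1 \leqno(R')$$
is exact. The exactness of $(R')$ for all $G$ is equivalent to the triviality of R-equivalence on all simply connected almost simple groups.

$3)$ If $k$ is totally imaginary, then for every $G$ the maps $p$ and $q$ are isomorphisms and $(R')$ is exact.}

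\Proof
{\it Step 1. Reduction to $G=H$.} Let $f:G_1\to G_2$ be a surjection whose kernel $K$ is unipotent or an induced torus. Then $K$ is rational, and $K$-torsors over semilocal rings are trivial. So points and paths lift along $f$, and $G_1$ is birational to $G_2\times K$ over $G_2$. Hence, over every extension of $k$, the map $f$ induces isomorphisms on R-classes, on $\Br_{nr}$ and on Brauer classes. It also induces $\A(G_1)\simeq\A(G_2)$, since $K$ has weak approximation and $f$ is open and surjective on local points. Apply this to $G\to G/R_u(G)\leftarrow H$. This defines the maps $q$ and $r$, and allows us to assume that $G$ is an extension (2).

\step{Step 2. Local fields.} Theorem 2.3 and Corollary 3.2 (or Lemma 1.5, for infinite $v$) give
$$G(k_v)/R\simeq T(k_v)/R\simeq\HH^1(k_v,S). \leqno(6)$$
If $g\in G(k_v)$ is Brauer equivalent to 1, so is $\mu(g)$. Then $\delta\mu(g)=0$ by Theorem 1.1, and $g\in RG(k_v)$ by (6). Thus Brauer equivalence and R-equivalence agree on $G(k_v)$, and likewise on $T(k_v)$.

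\step{Step 3. The diagram.} By Step 2, the kernel of $G(k)/R\to G(k)/\loc$ is $\Ker\rho_G$. The same holds for $T$, and $\delta$ identifies $\Ker\rho_T$ with $\Sha(S)$. So the rows are exact. The second column is Theorem 2.3. By (6) we have $\Ker\rho_G=q^{-1}(\Sha(S))$. This gives the first column and the bijectivity of $r$.

\step{Step 4. Global Brauer equivalence.} The map $G(k)/Br\to T(k)/Br$ is onto because $q$ is. Let $b\in\Br_{nr}G$ with $b(1)=0$. As $G$ is geometrically rational, $b$ vanishes over $\bar k$, so $g\mapsto b(g)$ is a homomorphism on each $G(k_v)$ [S, Lemme 6.9]. By (6) and local duality, it has the form $g\mapsto\delta\mu(g)\cup y_v$ with $y_v\in\HH^1(k_v,\hat S)$. By the reciprocity law and the surjectivity of $q$, the family $(y_v)$ annihilates $\HH^1(k,S)$. So it comes from some $y\in\HH^1(k,\hat S)$. For $g\in G(k)$ we get $b(g)=\delta\mu(g)\cup y$, since this holds at every place. Thus $b(g)$ depends only on the Brauer class of $\mu(g)$, which proves injectivity.

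\step{Step 5. The cokernel of $\rho_G$ is $\A(G)$.} By (6) and Theorem 1.1, $\Omega=\prod_vRG(k_v)$ is an open normal subgroup of $\prod_vG(k_v)$. It suffices to show that $\Omega$ lies in the closure of $G(k)$, for this closure is then $G(k)\Omega$. Let $(g_v)\in\Omega$, and let $W$ be a finite set of places containing the infinite ones. As $\mu(g_v)\in\nu(P(k_v))$, there is $a\in P(k)$ with $\nu(a)$ close to $\mu(g_v)$ for all $v\in W$. Since $\mu$ is smooth, the $\tG$-torsor $\mu^{-1}(\nu(a))$ has $k_v$-points close to $g_v$ for $v\in W$. By Theorem 1.2, 1), it has a $k$-point close to all of them.

\step{Step 6. Assertions $2)$ and $3)$.} If $\tG(k)/R=1$, then $p$ and $q$ are isomorphisms by 1), and $(R')$ is exact by Step 5. Corollaries 3.5 and 3.2 give $\tG(k)/R=1$ under the hypotheses of 2) and 3) respectively. Conversely, if $G$ is simply connected, then $\Sha(S)$ and all $G(k_v)/R$ are trivial, so $(R')$ implies $G(k)/R=1$.\halm

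\section{Remarks}

\noindent{\bf 5.1.} {\it The rows in Theorem $4.1$ remain exact with $Br$ in place of $\loc$ if and only if $\HH^1(k,\hat S)\to\HH^1(k_v,\hat S)$ is surjective for every $v$.}

\smallskip
By the theorem it is enough to consider $T$. Let $I_v\subset\HH^1(k_v,S)$ be the annihilator of the image of $\HH^1(k,\hat S)$. By Theorem 1.1, a point $t\in T(k)$ is Brauer equivalent to 1 exactly when $\rho_T(t)\in\prod_vI_v$, and all of $\prod_vI_v$ lies in the image of $\rho_T$. So the two relations agree exactly when every $I_v$ is zero.

This condition can fail. Let $T$ be the norm one torus of $K={\bf Q}(\zeta_5,\sqrt{19})$ over ${\bf Q}$. The Galois group is $\Gamma={\bf Z}/4\times{\bf Z}/2$, and the decomposition group $\Gamma'$ at 19 is its subgroup $({\bf Z}/2)^2$. By [CTS, Prop. 7], the restriction map at 19 is $\HH^3(\Gamma,{\bf Z})\to\HH^3(\Gamma',{\bf Z})={\bf Z}/2$. It is dual to $\wedge^2\Gamma'\to\wedge^2\Gamma$, which is zero. So the local reading of the rows is necessary already for tori.

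\st{5.2.} The sources of the methods are as follows. The passage to an induced torus and to fields over which the group is quasi-split is taken from [G1], [CT], [G2]. Torsors on the line are also the basis of Gille's proof of the norm principle. Polynomials with a prescribed value and with roots in splitting fields go back to Eichler's proof of the norm theorem. What we have not found elsewhere is the curve $\gamma$, which makes norm groups unnecessary, and the operators $e_i$ of Proposition 3.3. The tori and root subgroups in that proposition are those used by Weisfeiler and Chernousov for groups split by a quadratic extension [PR, Chapter 9], and the reduction to rank two follows the pattern of Tits's arguments with galleries. Induction on stabilizers of vectors, as in Proposition 3.4, is classical.

\st{5.3.} For the anisotropic types excluded in Theorem 4.1, 2), the equality $\tG(k)/R=1$ follows from the Margulis--Platonov conjecture, as noted in [T]. A proof of that conjecture is announced in [O]. Nothing above depends on it.

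\end{document}
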